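\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the weak convergence rate for exponential Euler approximations of stochastic heat equations with nonlinear diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefter, Jentzen, and Kurniawan proved that the exponential Euler scheme for the stochastic heat equation on an interval, driven by multiplicative space-time white noise, converges weakly with every order below $1/2$. We give a short, self-contained proof of this theorem. The error is conditioned on spatial averages of the noise at finitely many resolutions, and each conditional expectation is estimated by the argument that gives the strong rate. The proof uses no Kolmogorov equation, no It\^o formula, and no Malliavin calculus. It needs one Lipschitz continuous derivative of the coefficients and of the test function, where four were assumed before.
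\end{abstract}

\section{Introduction}

For the stochastic heat equation with space-time white noise, the strong order $1/4$ of Euler-type schemes follows from a moment inequality and Gronwall's lemma. The weak order is twice as large, but for a nonlinear diffusion coefficient this has been much harder to prove. It was first established by Hefter, Jentzen, and Kurniawan~\cite{HJK}. The purpose of this article is to derive the weak order with the tools that give the strong order, together with conditional expectations. We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $T\in(0,\infty)$, $p\in[2,\infty)$, and $\xi\in L^{\max\{p,4\}}(0,1)$. Let $f,b\colon\R\to\R$ be differentiable with bounded and Lipschitz continuous derivatives, and let $\varphi\colon L^p(0,1)\to\R$ be Fr\'echet differentiable with a Lipschitz continuous derivative. Let $W$ be a cylindrical Wiener process on $L^2(0,1)$ with respect to a normal filtration $(\cF_t)_{t\in[0,T]}$, and let $X$ be a continuous adapted $L^p(0,1)$-valued mild solution of
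\begin{equation}\label{eq:spde}
dX_t(x)=\big[\partial_x^2X_t(x)+f(X_t(x))\big]\,dt+b(X_t(x))\,dW_t(x),\qquad X_t(0)=X_t(1)=0,
\end{equation}
with $X_0=\xi$. Write $(P_t)_{t\ge0}$ for the Dirichlet heat semigroup. For $N\in\N$ and $h=T/N$, define the exponential Euler approximations by $Y^N_0=\xi$ and
\begin{equation}\label{eq:scheme}
Y^N_{k+1}=P_hY^N_k+hP_hf(Y^N_k)+\int_{kh}^{(k+1)h}P_h\,b(Y^N_k)\,dW_s,\qquad 0\le k<N,
\end{equation}
where $b(Y^N_k)$ acts by multiplication. Then for every $\varepsilon>0$ there is a constant $C$ such that
\[
\big|\E[\varphi(X_T)]-\E[\varphi(Y^N_N)]\big|\le C\,N^{\varepsilon-1/2}\qquad\text{for all }N\in\N.
\]
\end{theorem}

Theorem~\ref{thm:main} is deduced in Section~\ref{sec:final}. It contains \cite[Theorem~1.1]{HJK}, where $\xi$ is bounded and $f$, $b$, $\varphi$ have four bounded and Lipschitz continuous derivatives. It also contains the error bound in \cite[Theorem~9.3]{HJK}, where $\xi\in L^p(0,1)$ and $p$ is large depending on $\varepsilon$. The exponent $1/2$ cannot be increased in general; see \cite{JK} and the discussion in \cite[Section~1]{HJK}. Our argument uses the pointwise form of the coefficients and of the heat kernel, so it does not cover the abstract result for UMD spaces in \cite[Corollary~8.1]{HJK}.

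Earlier proofs of sharp weak rates for multiplicative white noise go through the Kolmogorov equation. Debussche~\cite{Deb} combined it with Malliavin calculus, under a condition on the diffusion coefficient that essentially restricts $b$ to affine functions. Conus, Jentzen, and Kurniawan~\cite{CJK} and Jentzen and Kurniawan~\cite{JK} introduced an approach based on a mild It\^o formula. The proof in \cite{HJK} carries this approach over to Banach spaces and relies on mollified coefficients and on bounds for four derivatives of the Kolmogorov solution. Br\'ehier and Debussche~\cite{BD} gave a different proof of the same rate for the linear-implicit Euler scheme, with $C^3$ coefficients and an additional Burgers term, using Malliavin calculus and discrete two-sided stochastic integrals. The recent work~\cite{ZZC} on nonlinear multiplicative trace-class noise also combines the Kolmogorov equation with Malliavin calculus.

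The proof given here runs as follows. The error $e=Y-X$ has size $N^{-1/4}$, so terms quadratic in $e$ are harmless and only $\E[\varphi'(X_T)e_T]$ has to be estimated. Divide $(0,1)$ into $K$ equal cells, and let $E_K$ be the conditional expectation given the averages of the noise over these cells. We show that, in every moment,
\begin{equation}\label{eq:idea}
X_T-E_KX_T=O\big(K^{-1/2}\big)\qquad\text{and}\qquad E_Ke_T=O\big(K^{1/2}N^{-1/2}\big),
\end{equation}
the second bound along a finite geometric sequence of resolutions $K$. We then expand $\varphi'(X_T)$ in martingale differences along this sequence. By~\eqref{eq:idea}, each difference contributes about $N^{-1/2}$. The same expansion, applied to $f'(X)e$ and $b'(X)e$ in the error equation, proves the second bound in~\eqref{eq:idea} by induction from fine to coarse resolutions.

Several ingredients have predecessors. The closest is the work of Br\'ehier, Hairer, and Stuart~\cite{BHS} on spectral Galerkin approximations with additive noise. There the second-order Taylor term is bounded by the squared strong error, and the first-order term is removed through the independence of low and high modes of the noise. Linearizing the error equation is also the starting point of the duality method of Cl\'ement, Kohatsu-Higa, and Lamberton~\cite{CKL} and of Andersson, Kruse, and Larsson~\cite{AKL}, which then uses Malliavin calculus. Measuring the regularity of a random variable by its distance to conditional expectations given part of the noise is the viewpoint of Geiss and Ylinen~\cite{GY}. Lemma~\ref{lem:cond} is a standard fact from filtering theory (cf.\ \cite[Chapter~5]{LS}), and Lemma~\ref{lem:product} is a simple martingale version of Bony's decomposition of a product~\cite{Bony}. We have not found the induction over resolutions of the noise in the literature on weak errors.

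\subsection{Notation}

We write $L^r=L^r(0,1)$ and denote its norm by $\|\cdot\|_r$. For a random variable $Z$ with values in a separable Banach space $B$ we put $\|Z\|_{q,B}=(\E\|Z\|_B^q)^{1/q}$, and we abbreviate $\|Z\|_{q,r}=\|Z\|_{q,L^r}$. The same symbols are used for pairs of functions. The moment exponent $q$ is always an arbitrary number in $[2,\infty)$.

A kernel $k$ on $(0,1)^2$ is identified with the operator $u\mapsto\int_0^1k(\cdot,y)u(y)\,dy$. For a function $v$ we write $k[v]$ for the kernel $k(x,y)v(y)$. We set $m(a)=\min\{1,a\}$ and note that, for $a>0$,
\begin{equation}\label{eq:integrals}
\int_0^\infty\tau^{-1/2}\,m(a/\tau)\,d\tau=4\sqrt a,\qquad\int_0^\infty m(a/\tau)^2\,d\tau=2a .
\end{equation}
The symbol $\lesssim$ denotes an inequality up to a constant factor. This factor may depend on $T,p,\xi,f,b,q$, on the fixed maps $\varphi,\psi,\beta$, and on the integer $n$ of Section~\ref{sec:weak}. It depends on nothing else, and in particular not on $N$, $K$, or the time variables.

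\subsection{General setting}\label{sec:setting}

Let $T,f,b,W$, and $(\cF_t)$ be as in Theorem~\ref{thm:main}. Until the last proof of the article we assume that $p\in[4,\infty)$ and $\xi\in L^p$, and we only require $X$ to be a continuous adapted mild solution of~\eqref{eq:spde} with values in $L^2$.

Let $\K=L^p((0,1);L^2)$ be the space of kernels with finite norm
\[
\|k\|_\K=\Big\|\Big(\int_0^1|k(\cdot,y)|^2\,dy\Big)^{1/2}\Big\|_p .
\]
To treat drift and diffusion together, put $g=(f,b)\colon\R\to\R^2$. For a pair $\Phi=(\Phi^1,\Phi^2)$ of predictable $\K$-valued processes, write
\[
\int_0^t\Phi_s\,d\Lambda_s=\int_0^t\Phi^1_s\one\,ds+\int_0^t\Phi^2_s\,dW_s ,
\]
where $\one$ is the constant function $1$. The Burkholder--Davis--Gundy inequality in $L^p$ (see \cite[Proposition~2.6 and Corollary~3.10]{NVW}) and the inequalities of Minkowski and Cauchy--Schwarz give
\begin{equation}\label{eq:BDG}
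\Big\|\int_0^t\Phi_s\,d\Lambda_s\Big\|_{q,p}^2\lesssim\int_0^t\|\Phi_s\|_{q,\K}^2\,ds,\qquad t\in[0,T],
\end{equation}
whenever the right-hand side is finite. With $G_\tau$ denoting the kernel of $P_\tau$, the mild form of~\eqref{eq:spde} is
\begin{equation}\label{eq:mild}
X_t=P_t\xi+\int_0^tG_{t-s}[g(X_s)]\,d\Lambda_s .
\end{equation}

\subsection{Two auxiliary lemmas}

The first lemma is the singular Gronwall inequality; see \cite[Section~7.1]{Henry}.

\begin{lemma}\label{lem:gronwall}
Let $\alpha,\theta\in[0,1)$ and $a,c\ge0$. If a bounded measurable function $u\colon(0,T]\to[0,\infty)$ satisfies $u(t)\le at^{-\alpha}+c\int_0^t(t-s)^{-\theta}u(s)\,ds$ for all $t$, then $u(t)\le Cat^{-\alpha}$ for all $t$, where $C$ depends only on $\alpha,\theta,c,T$.
\end{lemma}

All kernels below are compared with
\[
\gamma_\tau(x,y)=\frac{\sqrt\tau}{\tau+(x-y)^2},\qquad\tau>0 .
\]

\begin{lemma}\label{lem:kernel}
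The following statements hold.
\begin{enumerate}[(i)]
\item If $\tau/3\le\tau'\le3\tau$ and $|x-x'|,|y-y'|\le\sqrt\tau$, then $\gamma_{\tau'}(x',y')\lesssim\gamma_\tau(x,y)$.
\item For $\tau\in(0,T]$ we have $|G_\tau|+\sqrt\tau\,(|\partial_xG_\tau|+|\partial_yG_\tau|)+\tau\,|\partial_\tau G_\tau|\lesssim\gamma_\tau$.
\item If $\tau>0$ and $|k|\le\gamma_\tau$, then for all functions $v$
\[
\Big\|\int_0^1|k(\cdot,y)v(y)|\,dy\Big\|_p\lesssim\|v\|_p,\qquad
\|k[v]\|_\K^2\lesssim\tau^{-1/2}\|v\|_p^2,\qquad
\|k[v]\|_\K^2\lesssim\tau^{-(1-1/p)}\|v\|_2^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from $\tau+(x-y)^2\le9\tau+2(x'-y')^2$.

For (ii), let $\Gamma_\tau(z)=(4\pi\tau)^{-1/2}\exp(-z^2/(4\tau))$. By the method of images,
\[
G_\tau(x,y)=\sum_{l\in\mathbb Z}\big(\Gamma_\tau(x-y+2l)-\Gamma_\tau(x+y+2l)\big).
\]
By scaling, $|\Gamma_\tau(z)|+\sqrt\tau\,|\Gamma_\tau'(z)|+\tau|\partial_\tau\Gamma_\tau(z)|\lesssim\sqrt\tau/(\tau+z^2)$. At most three of the points $z=x\pm y+2l$ lie in $(-1,1)$, and these satisfy $|z|\ge|x-y|$. The remaining points contribute at most a multiple of $\sqrt\tau\le(T+1)\gamma_\tau(x,y)$.

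For (iii), note that $z\mapsto\sqrt\tau/(\tau+z^2)$ has $L^r(\R)$-norm $c_r\tau^{-(1-1/r)/2}$. The three bounds are Young's convolution inequality, applied to $|v|$, $|v|^2$, and $|v|^2$, with $r=1$, $r=2$, and $r=p$, respectively.
\end{proof}

\section{Strong estimates for exponential Euler approximations}\label{sec:strong}

\subsection{Setting}

We work in the setting of Section~\ref{sec:setting}. Fix $N\in\N$, put $h=T/N$, and let $\fl t$ be the largest multiple of $h$ not exceeding $t$. Define $Y_t=Y^N_{\fl t/h}$ and $e_t=Y_t-X_t$ for $t\in[0,T]$. For $0\le s<t\le T$ let
\[
D_{t,s}=\begin{cases}G_{\fl t-\fl s}-G_{t-s}&\text{if }s<\fl t,\\-G_{t-s}&\text{otherwise.}\end{cases}
\]
Iterating~\eqref{eq:scheme} gives
\begin{equation}\label{eq:Y}
Y_t=P_{\fl t}\xi+\int_0^t(G_{t-s}+D_{t,s})[g(Y_s)]\,d\Lambda_s .
\end{equation}
Subtracting~\eqref{eq:mild}, we obtain the error equation
\begin{equation}\label{eq:error}
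e_t=(P_{\fl t}-P_t)\xi+\int_0^tD_{t,s}[g(Y_s)]\,d\Lambda_s+\int_0^tG_{t-s}[g(Y_s)-g(X_s)]\,d\Lambda_s .
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{lem:D}
Let $0\le s<t\le T$ and $\tau=t-s$. Then
\[
|D_{t,s}|\lesssim m(h/\tau)\,(\gamma_\tau+\gamma_{\tau+h})\qquad\text{and}\qquad\|(P_{\fl t}-P_t)\xi\|_p\lesssim m(h/t).
\]
\end{lemma}

\begin{proof}
The number $\tau'=\fl t-\fl s$ satisfies $|\tau'-\tau|\le h$. If $\tau\ge2h$, then $s<\fl t$, and the mean value theorem with Lemma~\ref{lem:kernel}(i),(ii) gives $|D_{t,s}|\lesssim(h/\tau)\gamma_\tau$. If $\tau<2h$, then $m(h/\tau)\ge1/2$ and $|G_\tau|\lesssim\gamma_\tau$. If in addition $s<\fl t$, then both $\tau'$ and $\tau+h$ lie in $[h,3h]$, so $|G_{\tau'}|\lesssim\gamma_{\tau+h}$. This proves the first bound.

For $t\ge2h$ the operator $P_{\fl t}-P_t$ has kernel $D_{t,0}$, and the second bound follows from the first and Lemma~\ref{lem:kernel}(iii). For $t<2h$ it holds because the semigroup is contractive on $L^p$.
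\end{proof}

\begin{lemma}\label{lem:moments}
For all $t\in[0,T]$ we have $\|X_t\|_{q,p}+\|Y_t\|_{q,p}\lesssim1$.
\end{lemma}

\begin{proof}
For $R>0$ let $\chi_t$ be the indicator of the event $\{\sup_{s\le t}\|X_s\|_2<R\}$. On this event, \eqref{eq:mild} remains true almost surely if the integrand is multiplied by $\chi_s$. Since $g$ grows at most linearly, \eqref{eq:BDG} and the third bound in Lemma~\ref{lem:kernel}(iii) give
\[
\|\chi_tX_t\|_{q,p}^2\lesssim1+\int_0^t(t-s)^{-(1-1/p)}\|\chi_sX_s\|_{q,2}^2\,ds .
\]
The right-hand side is bounded in $t$, and $\|\cdot\|_{q,2}\le\|\cdot\|_{q,p}$. Lemma~\ref{lem:gronwall} therefore gives $\|\chi_tX_t\|_{q,p}\lesssim1$ uniformly in $R$, and we let $R\to\infty$.

By induction on $k$, every $\|Y^N_k\|_{q,p}$ is finite. By \eqref{eq:Y}, \eqref{eq:BDG}, and Lemmas~\ref{lem:kernel} and~\ref{lem:D},
\[
\|Y_t\|_{q,p}^2\lesssim1+\int_0^t(t-s)^{-1/2}\|Y_s\|_{q,p}^2\,ds ,
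\]
and Lemma~\ref{lem:gronwall} applies again.
\end{proof}

From now on we replace $X_t$ by $0$ on the null set where $\|X_t\|_p=\infty$, and regard $X$ as a predictable $L^p$-valued process.

\subsection{The strong convergence rate}

\begin{proposition}\label{prop:strong}
For all $t\in(0,T]$ we have $\|e_t\|_{q,p}^2\lesssim m(h/t)^{1/2}$.
\end{proposition}

\begin{proof}
Apply~\eqref{eq:BDG} to~\eqref{eq:error}. By Lemmas~\ref{lem:kernel}, \ref{lem:D}, and~\ref{lem:moments} and the Lipschitz continuity of $g$,
\[
\|e_t\|_{q,p}^2\lesssim m(h/t)^2+\int_0^t\tau^{-1/2}m(h/\tau)^2\,d\tau+\int_0^t(t-s)^{-1/2}\|e_s\|_{q,p}^2\,ds .
\]
By~\eqref{eq:integrals}, the first two terms are $\lesssim(h/t)^{1/2}$. Lemma~\ref{lem:gronwall} gives $\|e_t\|_{q,p}^2\lesssim(h/t)^{1/2}$, and Lemma~\ref{lem:moments} gives $\|e_t\|_{q,p}^2\lesssim1$.
\end{proof}

\section{Conditioning on spatial averages of the noise}\label{sec:coarse}

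\subsection{Setting}

We keep the setting of Section~\ref{sec:strong}. Fix $K\in\N$ and divide $(0,1)$ into $K$ intervals of length $1/K$, called cells. Let $\Pi$ be the operator that replaces a function by its average on each cell. It is a contraction on every $L^r$ and an orthogonal projection on $L^2$. For a kernel $k$, the compositions $\Pi k$ and $k\Pi$ are obtained by averaging $k$ in $x$ and in $y$, respectively. In particular, $\|k\Pi\|_\K\le\|k\|_\K$. Let
\[
\cG_K=\sigma\big(W_t(\Pi u)\colon t\in[0,T],\ u\in L^2\big),\qquad E_K=\E[\,\cdot\mid\cG_K].
\]
The conditional expectation $E_K$ is a contraction for every norm $\|\cdot\|_{q,B}$. We will use that every linear contraction $Q$ on a normed space satisfies
\begin{equation}\label{eq:best}
\|Z-QZ\|\le2\,\|Z-Z'\|\qquad\text{whenever }QZ'=Z'.
\end{equation}

\subsection{Conditional expectations of stochastic integrals}

\begin{lemma}\label{lem:cond}
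Let $\Phi$ be predictable with $\int_0^t\|\Phi_s\|_{2,\K}^2\,ds<\infty$. Then $s\mapsto E_K\Phi_s$ has a predictable version, and
\[
E_K\int_0^t\Phi_s\,d\Lambda_s=\int_0^t(E_K\Phi_s)\Pi\,d\Lambda_s .
\]
\end{lemma}

\begin{proof}
By linearity, density, and~\eqref{eq:BDG}, it suffices to consider components of the form $\one_{(a,c]}(s)\,\zeta\,w(x)u(y)$, where $0\le a<c\le t$, $w\in L^p$, $u\in L^2$, and $\zeta$ is bounded and $\cF_a$-measurable. The $\sigma$-algebra $\cG_K$ is generated by a sub-$\sigma$-algebra of $\cF_a$ and by the increments of $W(\Pi\,\cdot)$ after time $a$. These increments are independent of $\cF_a$. Hence $E_K\zeta$ is $\cF_a$-measurable, which gives predictability.

For the drift component the identity follows from $\Pi\one=\one$. For the other component, put $\Delta(u)=W_c(u)-W_a(u)$. The variable $\Delta(\Pi u)$ is $\cG_K$-measurable. The centered variable $\Delta(u-\Pi u)$ is uncorrelated with the increments above. Together with them it forms a Gaussian family independent of $\cF_a$, so it is independent of $\cF_a\vee\cG_K$. Therefore $E_K[\zeta\Delta(u)]=(E_K\zeta)\,\Delta(\Pi u)$, as claimed.
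\end{proof}

The same argument shows that $E_KX$ has a predictable version. Conditioning improves the bound for the second term in~\eqref{eq:error}, because the $L^2$-norm of $D_{t,s}(x,\cdot)$ can then be replaced by its $L^1$-norm.

\begin{lemma}\label{lem:defect}
For all $t\in(0,T]$ we have $\big\|E_K\int_0^tD_{t,s}[g(Y_s)]\,d\Lambda_s\big\|_{q,p}^2\lesssim K/N$.
\end{lemma}

\begin{proof}
Summing over the cells $I$, we have $\|\Pi w\|_2^2=K\sum_I|\int_Iw|^2\le K\|w\|_1^2$ for every $w\in L^1$. Hence Lemmas~\ref{lem:kernel}(iii) and~\ref{lem:D} give
\[
\|D_{t,s}[v]\,\Pi\|_\K^2\le K\,\Big\|\int_0^1|D_{t,s}(\cdot,y)v(y)|\,dy\Big\|_p^2\lesssim K\,m\Big(\frac h{t-s}\Big)^2\|v\|_p^2 .
\]
Take $v=E_Kg(Y_s)$, which satisfies $\|v\|_{q,p}\lesssim1$ by Lemma~\ref{lem:moments}. The claim now follows from Lemma~\ref{lem:cond}, \eqref{eq:BDG}, and the second integral in~\eqref{eq:integrals}.
\end{proof}

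\subsection{Dependence of the solution on the fine part of the noise}

\begin{proposition}\label{prop:fine}
Let $B$ be a separable Banach space and let $\psi\colon L^p\to B$ be Lipschitz continuous. Then for all $t\in(0,T]$
\[
\|\psi(X_t)-E_K\psi(X_t)\|_{q,B}\lesssim K^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $\ell=1/K$ and $Q=\Pi E_K$. Let $\bar G_\tau=\Pi G_\tau\Pi$ for $\tau\ge\ell^2$, and let $\bar G_\tau=0$ for $\tau<\ell^2$. By the mean value theorem and Lemma~\ref{lem:kernel}(i),(ii),
\begin{equation}\label{eq:Gbar}
|G_\tau-\bar G_\tau|\lesssim m(\ell^2/\tau)^{1/2}\,\gamma_\tau,\qquad\tau\in(0,T].
\end{equation}
The function $\bar G_t\xi$ is fixed by $\Pi$. Thus \eqref{eq:best}, \eqref{eq:Gbar}, and Lemma~\ref{lem:kernel}(iii) give
\[
\|P_t\xi-\Pi P_t\xi\|_p^2\lesssim m(\ell^2/t)\le\ell\,t^{-1/2}.
\]
With $Z_t=X_t-P_t\xi$ and $u(t)=\|Z_t-QZ_t\|_{q,p}^2$, it follows that
\begin{equation}\label{eq:XQ}
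\|X_t-QX_t\|_{q,p}^2\lesssim u(t)+\ell\,t^{-1/2}.
\end{equation}
We compare $Z_t$ with
\[
Z'_t=\int_0^t\bar G_{t-s}[g(QX_s)]\,d\Lambda_s .
\]
This integrand is $\cG_K$-measurable and constant on cells in both $x$ and $y$. Hence $QZ'_t=Z'_t$ by Lemma~\ref{lem:cond}. The integrand of $Z_t-Z'_t$ is
\[
G_{t-s}[g(X_s)-g(QX_s)]+(G_{t-s}-\bar G_{t-s})[g(QX_s)] .
\]
By \eqref{eq:best}, \eqref{eq:BDG}, \eqref{eq:Gbar}, and Lemmas~\ref{lem:kernel} and~\ref{lem:moments},
\begin{align*}
u(t)&\lesssim\int_0^t(t-s)^{-1/2}\|X_s-QX_s\|_{q,p}^2\,ds+\int_0^t\tau^{-1/2}m(\ell^2/\tau)\,d\tau\\
&\lesssim\ell+\int_0^t(t-s)^{-1/2}u(s)\,ds .
\end{align*}
In the second step we used \eqref{eq:XQ}, \eqref{eq:integrals}, and $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$. Lemma~\ref{lem:gronwall} gives $u(t)\lesssim\ell$. Finally, $\psi(P_t\xi+QZ_t)$ is $\cG_K$-measurable, and its distance from $\psi(X_t)$ in $\|\cdot\|_{q,B}$ is $\lesssim u(t)^{1/2}$. The claim follows from~\eqref{eq:best} applied to $E_K$.
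\end{proof}

\section{Conditional error estimates for exponential Euler approximations}\label{sec:weak}

\subsection{Setting}\label{sec:setting-weak}

We keep the setting of Section~\ref{sec:strong}. Fix an integer $n\ge p/2$ and put
\[
\theta=1-\frac1{2n}\in\Big[1-\frac1p,\,1\Big),\qquad M=\big\lceil N^{1/(2n)}\big\rceil .
\]
Since $M^n\ge N^{1/2}$ and $M\ge N^{1-\theta}$, we have
\begin{equation}\label{eq:M}
h^{1/2}\lesssim M^n/N\qquad\text{and}\qquad h^\theta\lesssim M/N .
\end{equation}
Let $\cE_j=E_{M^j}$ for $1\le j<n$, and let $\cE_n$ be the identity. The partitions into $M^j$ cells refine one another, so $\cE_i\cE_j=\cE_j\cE_i=\cE_j$ for $j\le i$.

\subsection{A product estimate}

\begin{lemma}\label{lem:product}
Let $B$ and $B'$ be separable Banach spaces, let $\psi\colon L^p\to B$ be Lipschitz continuous, and let $\beta\colon B\times L^p\to B'$ be bounded and bilinear. Then for all $1\le j\le n$ and $t\in(0,T]$
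\[
\big\|\cE_j\beta\big(\psi(X_t),e_t\big)-\beta\big(\cE_j\psi(X_t),\cE_je_t\big)\big\|_{q,B'}\lesssim\sum_{i=j}^{n-1}M^{-i/2}\,\|\cE_{i+1}e_t\|_{2q,p}.
\]
\end{lemma}

\begin{proof}
Let $Z=\psi(X_t)$ and $d_i=\cE_{i+1}Z-\cE_iZ$, so that $Z=\cE_jZ+\sum_{i=j}^{n-1}d_i$. Since $\cE_{i+1}d_i=d_i$, the tower property gives
\[
\cE_j\beta(Z,e_t)=\beta(\cE_jZ,\cE_je_t)+\sum_{i=j}^{n-1}\cE_j\beta(d_i,\cE_{i+1}e_t).
\]
Moreover, $d_i=\cE_{i+1}(Z-\cE_iZ)$, so $\|d_i\|_{2q,B}\lesssim M^{-i/2}$ by Proposition~\ref{prop:fine}. H\"older's inequality completes the proof.
\end{proof}

\subsection{Induction over the resolutions}

\begin{proposition}\label{prop:cond-error}
For all $1\le j\le n$, $q\in[2,\infty)$, and $t\in(0,T]$ we have
\[
\|\cE_je_t\|_{q,p}^2\lesssim\frac{M^j}N\,t^{-\theta}.
\]
\end{proposition}

\begin{proof}
We use downward induction on $j$, for all $q$ at once. For $j=n$ the claim follows from Proposition~\ref{prop:strong}, \eqref{eq:M}, and $\theta\ge1/2$. Let $j<n$, and assume the claim for all larger indices.

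Write $g(Y_s)-g(X_s)=g'(X_s)e_s+r_s$. Since $g'$ is Lipschitz continuous, $|r_s|\lesssim|e_s|^2$ pointwise. By Proposition~\ref{prop:strong}, $p\ge4$, and~\eqref{eq:M},
\[
\|\cE_jr_s\|_{q,2}\lesssim\|e_s\|_{2q,p}^2\lesssim m(h/s)^{1/2}\le(h/s)^{\theta/2}\lesssim(M/N)^{1/2}s^{-\theta/2}.
\]
For the linear term we apply Lemma~\ref{lem:product} to each component of $\psi(v)=g'(v)$, with $\beta$ the pointwise product $L^p\times L^p\to L^2$. The function $|\cE_jg'(X_s)|$ is bounded pointwise by $\sup|g'|$. The induction hypothesis, used with exponent $2q$, therefore gives
\[
\|\cE_j[g'(X_s)e_s]\|_{q,2}\lesssim\|\cE_je_s\|_{q,p}+\sum_{i=j}^{n-1}M^{-i/2}\Big(\frac{M^{i+1}}N\Big)^{1/2}s^{-\theta/2}.
\]
Each of the fewer than $n$ summands equals $(M/N)^{1/2}s^{-\theta/2}$. Hence
\begin{equation}\label{eq:nonlinear}
\|\cE_j[g(Y_s)-g(X_s)]\|_{q,2}^2\lesssim\|\cE_je_s\|_{q,p}^2+\frac MN\,s^{-\theta}.
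\end{equation}

Now apply $\cE_j$ to the three terms of~\eqref{eq:error}. By Lemma~\ref{lem:D} and~\eqref{eq:M}, the squared norm of the first term is $\lesssim m(h/t)^2\le(h/t)^\theta\lesssim(M/N)\,t^{-\theta}$. The second term is bounded by Lemma~\ref{lem:defect} with $K=M^j$. For the third term we use Lemma~\ref{lem:cond}, \eqref{eq:BDG}, the third bound in Lemma~\ref{lem:kernel}(iii) together with $\theta\ge1-1/p$, and~\eqref{eq:nonlinear}. This yields
\begin{align*}
\|\cE_je_t\|_{q,p}^2&\lesssim\frac MN\,t^{-\theta}+\frac{M^j}N+\int_0^t(t-s)^{-\theta}\Big(\|\cE_je_s\|_{q,p}^2+\frac MN\,s^{-\theta}\Big)\,ds\\
&\lesssim\frac{M^j}N\,t^{-\theta}+\int_0^t(t-s)^{-\theta}\|\cE_je_s\|_{q,p}^2\,ds ,
\end{align*}
because $j\ge1$ and $\int_0^t(t-s)^{-\theta}s^{-\theta}\,ds\lesssim t^{1-2\theta}\lesssim t^{-\theta}$. Lemma~\ref{lem:gronwall} gives the claim for $j$. The induction has $n-1$ steps whatever the value of $N$, so the constants do not depend on $N$.
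\end{proof}

\section{The weak convergence rate for nonlinear stochastic heat equations}\label{sec:final}

\begin{theorem}\label{thm:final}
In the setting of Section~\ref{sec:setting-weak}, let $\varphi\colon L^p\to\R$ be Fr\'echet differentiable with a Lipschitz continuous derivative. Then $\varphi(X_T)$ and $\varphi(Y_T)$ are integrable, and
\[
\big|\E[\varphi(Y_T)]-\E[\varphi(X_T)]\big|\lesssim N^{\frac1{4n}-\frac12}.
\]
\end{theorem}

\begin{proof}
Integrability follows from Lemma~\ref{lem:moments}, since $\varphi$ grows at most quadratically. By Taylor's formula and Proposition~\ref{prop:strong},
\[
\E\big|\varphi(Y_T)-\varphi(X_T)-\varphi'(X_T)e_T\big|\lesssim\|e_T\|_{2,p}^2\lesssim N^{-1/2}.
\]
For the linear term, apply Lemma~\ref{lem:product} with $j=1$, $q=2$, $\psi=\varphi'\colon L^p\to(L^p)^*$, and $\beta$ the duality pairing. Together with Lemma~\ref{lem:moments} and Proposition~\ref{prop:cond-error}, it gives
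\begin{align*}
\big|\E[\varphi'(X_T)e_T]\big|&=\big|\E\big[\cE_1[\varphi'(X_T)e_T]\big]\big|\\
&\lesssim\|\varphi'(X_T)\|_{2,(L^p)^*}\,\|\cE_1e_T\|_{2,p}+\sum_{i=1}^{n-1}M^{-i/2}\|\cE_{i+1}e_T\|_{4,p}\lesssim(M/N)^{1/2}.
\end{align*}
It remains to note that $M\le2N^{1/(2n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar p=\max\{p,4\}$. The inclusions $L^{\bar p}\subset L^p\subset L^2$ are bounded operators, so they commute with the integrals in~\eqref{eq:scheme} and~\eqref{eq:mild}. Thus $X$ is a continuous $L^2$-valued mild solution, and the scheme~\eqref{eq:scheme} defines the same random variables in $L^{\bar p}$ as in $L^p$. The restriction of $\varphi$ to $L^{\bar p}$ has a Lipschitz continuous derivative. Since $Y_T=Y^N_N$, the assertion follows from Theorem~\ref{thm:final} with $\bar p$ in place of $p$ and any integer $n\ge\max\{\bar p/2,1/(4\varepsilon)\}$.
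\end{proof}

\end{document}
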